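# Secretary matching with edge arrivals: 1/4 can be beaten, 1/e cannot be reached

Claude

*Autonomous unpublished manuscript*

**Abstract.** For weighted secretary matching with edge arrivals, the optimal competitive ratio was known to lie between 1/4 and 1/e. We improve both bounds. No algorithm beats an explicit constant ρ\* ≈ 0.28396, even on forests. A simple, efficient algorithm attains ρ\* on forests and approaches it on graphs of large girth. With other sampling times, the same algorithm is 0.277-competitive on bipartite graphs and 0.257-competitive on all graphs.

## 1. Introduction

The m edges of an unknown simple graph with nonnegative weights arrive in uniformly random order. The algorithm knows m. It must accept or reject each edge on arrival, and the accepted edges must form a matching. It is *c-competitive* if its expected weight is always at least c·OPT, where OPT is the maximum weight of a matching.

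**Previous results.** Kesselheim, Radke, Tönnis and Vöcking [1] obtained the ratio 1/(2e). Ezra, Feldman, Gravin and Tang [2], who also proved the tight ratio 5/12 for vertex arrivals, improved it to 1/4. Marinkovic, Soto and Verdugo [3] achieved 1/4 in polynomial time. To our knowledge 1/4 is still the best guarantee (see also the related-work section of [4]), and the best impossibility bound is the 1/e of the classical secretary problem. For a single matroid constraint, 1/e is now known to be attainable [5].

**New results.** Put

$$z(s)=\frac1{1+s},\qquad J(s)=\int_0^s e^r z(r)^2\,dr .$$

The function $J(s)-e^sz(s)^2$ has derivative $2e^sz(s)^3>0$ and equals −1 at 0. It is positive at 1, because $e^sz(s)^2$ decreases on [0,1]. Let $L\in(0,1)$ be its zero, and define

$$\rho^*=e^{-L}J(L)=(1+L)^{-2}.$$

Numerically, $L\approx0.8766$ and $\rho^*\approx0.28396$.

**Theorem 1.** With a suitable parameter τ, the algorithm of Section 2 has competitive ratio at least

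- (a) 0.257 on all graphs;
- (b) 0.277 on triangle-free graphs, and hence on bipartite graphs;
- (c) $\rho^*$ on forests, and $\rho^*-\gamma\cdot 0.6^{\gamma-2}$ on graphs of girth at least γ.

**Theorem 2.** No randomized online algorithm has a competitive ratio greater than $\rho^*$, even on forests.

The optimal ratio is therefore located as follows.

| Graphs | Previously | This paper |
|---|---|---|
| General | [0.25, 0.368] | [0.257, 0.284] |
| Bipartite | [0.25, 0.368] | [0.277, 0.284] |
| Forests, or girth → ∞ | [0.25, 0.368] | exactly ρ\* |

In particular, the 1/e guarantee for one matroid does not extend to the intersection of two partition matroids revealed online. We do not determine the exact ratio for general or bipartite graphs.

**Borrowed ideas.** Proposing an element when it belongs to the current optimum, and exposing the order backwards, come from [1] and are also used in [2, 3]. Padding every vertex to full load is a device from random-order contention resolution, see [6]. The function 1/(1+s) is familiar from greedy matching in sparse random graphs [6, 7].

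## 2. The algorithm

By drawing and sorting m uniform numbers, we may assume that the edges xy have independent uniform arrival times $T_{xy}\in[0,1]$. Let $S_t$ be the set of edges that have arrived by time t. Let M(S) be the maximum-weight matching in S, with ties broken lexicographically by edge names. Then

$$M(S-xy)=M(S)\quad\text{whenever }xy\notin M(S).\tag{1}$$

Fix τ ∈ (0,1), and for t ≥ τ put $\zeta(t)=z(\ln(t/\tau))$. Note that $\zeta(t)\ge\tau/t$ and $t\zeta'(t)=-\zeta(t)^2$. Give each vertex an independent Poisson process of intensity dt/t on (τ,1]. Each point t is independently marked *lethal* with probability ζ(t).

> Reject all edges up to time τ. At time τ all vertices are *alive*. For t > τ:
>
> 1. If xy arrives at time t and $xy\in M(S_t)$, there is an *edge alarm* at x and y. If both are alive, accept xy and declare both dead. All other edges are rejected.
> 2. If the process of x has a point at t and x is not covered by $M(S_t)$, there is a *private alarm* at x. If the point is lethal, declare x dead.

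A vertex's process can be simulated when the vertex is first seen. The main cost is one maximum-weight matching computation per arrival. Note that the alarms do not depend on which vertices are alive.

### Reduction to a single edge

Fix an edge uv and condition on $T_{uv}=t>\tau$. Before time t, the run coincides with the run on G − uv. For the rest of Sections 2–4, $S_r$ refers to that run. Define the events

$$I=\{uv\in M(S_t+uv)\},\qquad Z=\{u\text{ and }v\text{ are alive at time }t\}.$$

The edge uv is accepted exactly on I ∩ Z.

**Lemma 3.** If $\Pr(I\cap Z)\ge a(t)\Pr(I)$ for all uv and t, where a ≥ 0, then the competitive ratio is at least $\int_\tau^1a(t)\,dt$.

*Proof.* The quantity $t\sum_{uv}w(uv)\Pr(I)$ is the expected optimum of a subgraph that keeps each edge independently with probability t. This is at least t·OPT. Divide by t, multiply by a(t) and integrate. ∎

### Reverse time

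Given $S_r$ and everything after time r, the arrival times of the edges of $S_r$ are independent and uniform on [0,r]. So, as r decreases, each edge of $S_r$ has a clock that rings at rate 1/r and deletes it. Each vertex has a private clock of the same rate.

For a matching M, the *M-clock* of a vertex is the clock of its edge in M, or its private clock if it is uncovered. An alarm at x is precisely a ring of its $M(S_r)$-clock. We repeatedly use the following fact.

> **(R)** Suppose that at each moment we watch at most j clocks, chosen using only the reverse history. Given the reverse history down to r, the probability that no watched clock rings in (q,r) is at least $(q/r)^j$.

Indeed, $(r/q)^j$ times the indicator of this event is a submartingale as q decreases.

Since uv is absent and G is simple, the clocks of u and v are always distinct.

## 3. General and triangle-free graphs

Let Q(q,r) be the event that neither u nor v has an alarm in (q,r). The event Q(τ,t) implies Z, and by itself yields the ratio $\int_\tau^1(\tau/t)^2dt=\tau(1-\tau)\le1/4$. Our gain comes from alarms ux that are harmless because x is already dead. The obstacle is that x may have died by being matched to v.

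**Lemma 4.** Let τ < r ≤ t and y = τ/r. Condition on $S_r=S$, and let x ∉ {u,v} satisfy ux ∉ S. The probability that u and v are alive and x is dead at time r is at least

$$\tfrac12y^2(1-y^2)\ \text{ if }vx\notin S,\qquad\qquad \tfrac12y^2(1-y)^2\ \text{ if }vx\in S.$$

*Proof.* Suppose vx ∉ S. For q ∈ (τ,r), require Q(q,r) and an alarm at x at time q. This has intensity at least $(q/r)^2\,dq/q$. There are two cases.

- If it is an edge alarm xx′, then x′ ∉ {u,v}. Require that u, v, x, x′ have no earlier alarms.
- If it is private, require that it is lethal and that u, v, x have no earlier alarms.

By (R) and ζ(q) ≥ τ/q, the additional requirement has conditional probability at least $(\tau/q)^4$ in both cases. It guarantees that x dies at q, while u and v survive to r. At most one q qualifies, since q is the first alarm at x. The probability is therefore at least

$$\int_\tau^r\Big(\frac qr\Big)^2\Big(\frac\tau q\Big)^4\frac{dq}q=\tfrac12y^2(1-y^2).$$

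Now suppose vx ∈ S. Watch the clocks of u and v and the clock of the edge vx. The first of these to ring in reverse time is that of vx, at time q, with density at least $(q/r)^3/q$. Apply the first case just before q. If x is dead then, the arrival of vx is harmless. This gives

$$\int_\tau^r\Big(\frac qr\Big)^3\cdot\frac{\tau^2}{2q^2}\Big(1-\frac{\tau^2}{q^2}\Big)\frac{dq}q=\tfrac12y^2(1-y)^2.\qquad∎$$

Next we show that the favourable case is frequent, even conditionally on I. Let $B^u_r$ be the event that either u is uncovered by $M(S_r)$, or its partner x satisfies $vx\notin S_r$. Define $B^v_r$ symmetrically.

**Lemma 5.** For τ < r < t,

$$\Pr\big(I\cap Q(r,t)\cap B^u_r\big)\ge(1-t)(r/t)^4\Pr(I).$$

*Proof.* Let β denote the left side. Put M′(S) = M(S − vx) if M(S) contains an edge vx at v, and M′(S) = M(S) otherwise. By (1), deleting any one edge at v from S gives the optimum M(S) or M′(S).

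Let Q′ be the event that at no time q ∈ (r,t) does an $M(S_q)$-clock or an $M'(S_q)$-clock of u or v ring. The event I is determined by $S_t$, so (R) gives

$$\Pr(I\cap Q')\ge(r/t)^4\Pr(I).$$

The part of I ∩ Q′ inside $B^u_r$ has probability at most β. The rest is the disjoint union over x of the events

$$A_x=I\cap Q'\cap\{ux\in M(S_r),\ T_{vx}\le r\}.$$

The event $A_x$ depends on $T_{vx}$ only through the condition $T_{vx}\le r$. Take an outcome in $A_x$ and move $T_{vx}$ to any point of (t,1]. The new outcome has three properties.

- I still holds by (1), because $M(S_t+uv)$ contained uv and hence not vx.
- Q(r,t) holds, because Q′ held and the new optimum at each q ∈ (r,t) is the old $M(S_q)$ or $M'(S_q)$.
- By (1), the partner of u at time r is still x, so $B^u_r$ now holds.

The set of new outcomes has probability $\frac{1-t}{r}\Pr(A_x)$. These sets are disjoint for different x, because x is the partner of u at time r. Hence $\sum_x\Pr(A_x)\le r\beta/(1-t)$, and

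$$\Pr(I\cap Q')\le\beta+\frac{r\beta}{1-t}\le\frac\beta{1-t}.\qquad∎$$

**Proof of Theorem 1(a).** Decompose according to the time r of the last alarm at u or v before t, if there is one. Put y = τ/r, and say the alarm is at u.

If it is an edge alarm ux, Lemma 4, applied just before r, bounds the probability of Z from below. If it is private, then Z has probability at least $(1-\zeta(r))y^2$, and

$$1-\zeta(r)=\int_\tau^r\zeta(q)^2\frac{dq}q\ge\tfrac12(1-y^2).$$

So Z always has conditional probability at least $\frac12y^2(1-y)^2$. On $B^u_r$ this bound increases by $y^3(1-y)$. Each of the two clocks rings at rate 1/r, so (R) and Lemma 5 allow us to take

$$a(t)=\frac{\tau^2}{t^2}+\int_\tau^t\Big[y^2(1-y)^2\frac{r^2}{t^2}+2y^3(1-y)(1-t)\frac{r^4}{t^4}\Big]\frac{dr}r$$

in Lemma 3. The first term integrates to τ(1−τ). After exchanging the order of integration, the other two give

$$\tau^2\int_\tau^1\Big(1-\frac\tau r\Big)^2\frac{1-r}{r^2}\,dr=\frac\tau3+\frac{\tau^2}2-\tau^3+\frac{\tau^4}6+\tau^2\ln\tau,$$

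$$\frac{\tau^3}3\int_\tau^1\frac{(r-\tau)(2-3r+r^3)}{r^4}\,dr=\frac\tau9-\frac{\tau^2}2+\tau^3-\frac{11\tau^4}{18}+\frac{\tau^4}3\ln\tau .$$

The ratio is thus at least

$$\frac{13\tau}9-\tau^2-\frac{4\tau^4}9+\Big(\tau^2+\frac{\tau^4}3\Big)\ln\tau,$$

which is 0.2572… at τ = 0.47. ∎

**Proof of Theorem 1(b).** In a triangle-free graph, $B^u_r$ and $B^v_r$ always hold. The same decomposition allows

$$a(t)=\frac{\tau^2}{t^2}\Big(1+\int_\tau^t(1-y^2)\frac{dr}r\Big).$$

Its integral is $\frac{5\tau}3-\frac{3\tau^2}2-\frac{\tau^4}6+\tau^2\ln\tau$, which is 0.2777… at τ = 0.44. ∎

## 4. Forests and large girth

**Proof of Theorem 1(c).** Take $\tau=e^{-L}\approx0.416$ and condition on $S_t$.

For r ∈ [τ,t], suppose that the vertex statuses at time r are reset to a 0/1 vector η, where 1 means alive, and that the alarms in (r,t) are then applied. Let $\chi_r(\eta)$ be the indicator that u and v end up alive. Let $Y_r$ be the average of $\chi_r(\eta)$ over independent Bernoulli(ζ(r)) coordinates. Then $Y_r$ is determined by the reverse history, $Y_t=\zeta(t)^2$, and $Y_\tau=\mathbf 1_Z$.

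Define a vertex set $W_r$ in reverse time. Start with {u,v}, and whenever an edge alarm meets the set, add its endpoints. The function $\chi_r$ depends only on the coordinates in $W_r$. The set $W_r$ is connected by uv and edges arriving after r. Hence, as long as $|W_r|$ is smaller than the girth, no edge of $S_r$ has both ends in $W_r$.

During this period Y is a martingale in reverse time. To see this, for $x\in W_r$ let $D_x$ be the average of $\chi_r|_{\eta_x=1}-\chi_r|_{\eta_x=0}$. There are two contributions to the drift.

- An alarm at x replaces $\eta_x$ by $\eta_x(1-\xi)$, where ξ is an independent Bernoulli(ζ(r)) variable. Here ξ is the status of a partner outside $W_r$, or the mark of a private point. The alarm changes Y by $-\zeta^2D_x$ in expectation, and occurs at rate 1/r.
- As r decreases, ζ increases at rate $\zeta^2/r$. This changes Y at rate $\sum_x\zeta^2D_x/r$.

The contributions cancel. In a forest we get $\Pr(Z\mid S_t)=\zeta(t)^2$, and Lemma 3 gives the ratio $\int_\tau^1\zeta^2dt=\tau J(L)=\rho^*$.

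For girth at least γ, optional stopping gives

$$\Pr(Z\mid S_t)\ge\zeta(t)^2-\Pr(|W_\tau|\ge\gamma\mid S_t).$$

In logarithmic time, |W| is dominated by a rate-one Yule process started with two individuals. So $|W_\tau|$ is dominated by the sum of two independent geometric variables with parameter τ. The subtracted probability is therefore at most $\Pr(\mathrm{Bin}(\gamma-1,\tau)\le1)\le\gamma(1-\tau)^{\gamma-2}$. Lemma 3 completes the proof. ∎

## 5. Proof of Theorem 2

The hard instance has many weight levels, each with the same expected total weight. Heavier edges lie on smaller hidden vertex sets. Accepting a light edge therefore risks using a vertex that a much heavier edge will need. We reduce the performance of any algorithm to a deterministic control problem, and bound that problem with a potential function.

### 5.1 The instance

Let k be a large integer, and put $p=k^{-2}$ and $N=k^3$. Let n be a multiple of $k^2$. Set

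$$n_x=n^{N+1-x}\quad(1\le x\le N),\qquad m=p\sum_xn_x .$$

Fix disjoint vertex sets $U_1,V_1$ of size $n_1$. Choose independent, uniformly random chains

$$U_1\supset\dots\supset U_N,\qquad V_1\supset\dots\supset V_N,\qquad |U_x|=|V_x|=n_x .$$

Given the chains, draw m edges independently. An edge has *level* x with probability $pn_x/m$. Its endpoints are then uniform in $U_x\times V_x$, and its weight is $1/(Npn_x)$.

Let $\mathcal F$ be the event that the resulting multigraph is a forest, and in particular has no parallel edges.

**Lemma 6.** $\mathbb E[\mathrm{OPT}\cdot\mathbf 1_{\mathcal F}]\ge1-O(k^{-1/2})$, uniformly in n.

*Proof.* The total weight has mean 1 and variance at most $\sum_xpn_x/(Npn_x)^2\le1$.

Given an edge of level x, the expected number of other edges of level at least x that meet it is at most $2\sum_{y\ge x}pn_y/n_x\le4p$. The edges that meet no such edge form a matching. Thus $\mathbb E[\mathrm{OPT}]\ge1-4p$.

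Condition on the chains. The matrix of expected edge multiplicities is

$$A=p\sum_xn_x^{-1}\mathbf 1_{U_x}\mathbf 1_{V_x}^{\top}.$$

The unit vectors $\mathbf 1_{U_x}/\sqrt{n_x}$ have Gram matrix $(n^{-|x-y|/2})_{x,y}$, whose row sums are at most 3. The same holds for V. So A has operator norm at most 3p, and its rank is at most N.

The expected number of cycles of length 2j, including parallel pairs when j = 1, is at most $\operatorname{tr}((AA^\top)^j)\le N(3p)^{2j}$. Hence $\Pr(\mathcal F^c)=O(Np^2)=O(1/k)$. Since OPT is at most the total weight, Cauchy–Schwarz gives $\mathbb E[\mathrm{OPT}\cdot\mathbf 1_{\mathcal F^c}]=O(k^{-1/2})$. ∎

Suppose an algorithm is c-competitive on forests. Give it the edges in the order drawn, and stop accepting if a cycle appears. The draws are exchangeable, so conditionally on the resulting weighted forest their order is uniform. Therefore

$$\mathbb E[\mathrm{ALG}]\ge c\,\big(1-O(k^{-1/2})\big).\tag{2}$$

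By fixing its random bits, we may assume that the algorithm is deterministic and still satisfies (2).

### 5.2 Reduction to a control problem

Write $\langle\cdot\rangle$ for the average over the levels x = 1,…,N. Given bounded measurable functions $\alpha_1,\dots,\alpha_N$ on [0,1], define, for 1 ≤ x ≤ N+1,

$$f_x(t)=1-p\int_0^t\sum_{y<x}(1-pr)^{x-y-1}\alpha_y(r)\,dr.\tag{3}$$

Call α *feasible* if $0\le\alpha_x\le(f_x^+)^2$ for all x ≤ N, where $f^+=\max(f,0)$. Let $\Lambda_k$ be the supremum of $\int_0^1\langle\alpha\rangle\,dt$ over feasible α.

**Lemma 7.** For fixed k and n → ∞, every deterministic algorithm satisfies $\mathbb E[\mathrm{ALG}]\le e^p\Lambda_k+o(1)$, uniformly over algorithms.

*Proof.* Throughout, ε denotes a nonnegative random variable, possibly different at each occurrence, with $\mathbb E\varepsilon\to0$ uniformly in all indices and in the algorithm.

Let $H_i$ be the sequence of the first i weighted edges. Let $F^U_x(i)$ be the conditional expectation, given $H_i$, of the fraction of $U_x$ that is unmatched after i steps. Define $F^V_x(i)$ likewise. For t ∈ ((i−1)/m, i/m], put

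$$a_x(t)=\Pr(\text{edge }i\text{ is accepted}\mid H_{i-1},\ \text{edge }i\text{ has level }x).$$

By the choice of weights, $\mathbb E[\mathrm{ALG}]=\mathbb E\int_0^1\langle a\rangle\,dt$.

*Step 1: the posterior.* All pairs of chains consistent with $H_i$ have the same likelihood. So, given $H_i$, the two chains are independent, and each is uniform among the consistent chains. In particular,

$$a_x(t)\le F_x^U(i-1)\,F_x^V(i-1).\tag{4}$$

Let $c_l(i)$ count the vertices of $U_1$ that meet an edge of level at least l in $H_i$. The posterior chain can be sampled from $U_1$ inwards: $U_l$ consists of these $c_l(i)$ vertices together with a uniform $(n_l-c_l(i))$-subset of the rest of $U_{l-1}$. Thus, if y is the highest level seen at u,

$$\pi_i(u,x):=\Pr(u\in U_x\mid H_i)=\prod_{l=y+1}^{x}\frac{n_l-c_l(i)}{n_{l-1}-c_l(i)}.\tag{5}$$

At each stage, the probability of retaining two given vertices is at most the product of their retention probabilities. So, for u ≠ u′, the events $u\in U_x$ and $u'\in U_x$ have nonpositive covariance given $H_i$.

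*Step 2: estimating the posterior.* In each step, a given vertex of $U_l$ receives a level-l edge with probability p/m. The fraction of $U_l$ that has received one by step j has mean $1-e^{-pj/m}+o(1)$. Its variance is at most $1/n_l$, since $(1-2p/m)^j\le(1-p/m)^{2j}$. Higher levels touch at most a 1/n fraction of $U_l$. Hence

$$1-c_l(j)/n_l\ge e^{-pj/m}-\varepsilon .$$

One ε serves for all l and j: check a fine fixed grid of values of j/m, and use monotonicity in j.

Let $u_j$ be the endpoint of edge j in $U_1$. Every factor in (5) is at most 1. So, if edge j has level y < x,

$$\pi_j(u_j,x)\ge\prod_{l=y+1}^x\frac{n_l-c_l(j)}{n_{l-1}}\ge\frac{n_x}{n_y}\big(e^{-p(x-y)j/m}-\varepsilon\big).\tag{6}$$

*Step 3: counting matched vertices.* Fix x and i. Let $A_j$ indicate that edge j is accepted. The number of vertices of $U_x$ matched after i steps is $D=\sum_{j\le i}A_j\mathbf 1[u_j\in U_x]$. Put

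$$X_j=A_j\big(\mathbf 1[u_j\in U_x]-\pi_j(u_j,x)\big).$$

For j < j′, we have $\mathbb E[X_{j'}\mid H_{j'}]=0$, and so

$$\mathbb E[X_jX_{j'}\mid H_{j'}]=A_jA_{j'}\operatorname{Cov}\big(\mathbf 1[u_j\in U_x],\mathbf 1[u_{j'}\in U_x]\mid H_{j'}\big)\le0 .$$

The inequality follows from Step 1, because accepted edges have distinct endpoints. Therefore

$$\mathbb E\Big(\sum_{j\le i}X_j\Big)^2\le\sum_{j\le i}\mathbb E[A_j\pi_j(u_j,x)]=\mathbb ED\le n_x .$$

At most $n_y$ edges of level y are accepted. Together with (6), this gives

$$\frac D{n_x}\ge\sum_{y<x}\sum_{j\le i}\frac{A_j\mathbf 1[\text{edge }j\text{ has level }y]}{n_y}\,e^{-p(x-y)j/m}-\varepsilon .$$

Given $H_{j-1}$, the fraction in the sum has mean $p\,a_y(j/m)/m$. For each y, replacing the fractions by these means changes the sum by a martingale of variance at most $p/n_y$.

Now pass from sums to integrals and condition on $H_i$, which determines every $a_y$ on (0, i/m]. We obtain

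$$F^U_x(i)\le b_x(i/m)+\varepsilon,\qquad\text{where}\quad b_x(t)=1-p\int_0^t\sum_{y<x}e^{-p(x-y)r}a_y(r)\,dr .$$

The same bound holds for $F^V_x(i)$. Since $b_x$ is k-Lipschitz, (4) yields $a_x(t)\le(b_x(t)^+)^2+\varepsilon$.

*Step 4: a feasible control.* Put $\alpha_x=e^{-p}\min\{a_x,(b_x^+)^2\}$. For r ∈ [0,1] and j ≥ 1 we have $e^{-p}(1-pr)^{j-1}\le e^{-pjr}$. So the functions (3) satisfy $f_x\ge b_x$, and α is feasible in every outcome. Finally, $a_x\le e^p\alpha_x+\varepsilon$, which proves the lemma. ∎

### 5.3 Bounding the control problem

The constraint $\alpha_x\le f_x^2$ is not convex, so we cannot simply average over the levels. The next lemma shows that treating levels differently nevertheless gains nothing in the limit.

**Lemma 8.** $\Lambda_k\le\rho^*+O(k^{-1}\log k)$.

*Proof.* Let α be feasible, and put

$$\varphi_x(t)=\frac1t\int_0^t\big(f_x(r)-\alpha_x(r)\big)\,dr .$$

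All functions differentiated below are locally absolutely continuous on (0,1], and identities between derivatives hold almost everywhere. By (3), the function $f_{x+1}-(1-pt)f_x$ has derivative $p(f_x-\alpha_x)$ and vanishes at 0. Hence

$$f_{x+1}=(1-pt)f_x+pt\,\varphi_x,\qquad t\,\frac{d\varphi_x}{dt}=f_x-\alpha_x-\varphi_x.\tag{7}$$

Since $f_1=1$, induction on x gives $f_x,\varphi_x\in[0,1]$ and $\alpha_x\le f_x^2\le f_x$.

For j ∈ {0,1,2}, Taylor's formula and (7) give

$$\Big|\frac{f_{x+1}^{j+1}-f_x^{j+1}}{j+1}-pt\,f_x^j(\varphi_x-f_x)\Big|\le(pt)^2 .$$

Summing over x, telescoping, and using pN = k, we obtain

$$\big|\langle f^j(\varphi-f)\rangle\big|\le p+\frac1{kt}\qquad(j=0,1,2).\tag{8}$$

Put $\tau=e^{-L}$. We treat the times before and after τ separately.

*Before τ.* For each level, (7) and $\varphi(f-\alpha)\le f-\alpha$ give

$$\alpha+\frac d{dt}\,\frac{t(\varphi^2-1)}2=\alpha+\varphi(f-\alpha)-\frac{1+\varphi^2}2\le f-\varphi .$$

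By (8), $\langle f-\varphi\rangle\le\min\{1,\,p+1/(kt)\}$. Averaging and integrating,

$$\int_0^\tau\langle\alpha\rangle\,dt\le-\frac\tau2\big\langle\varphi(\tau)^2-1\big\rangle+O(k^{-1}\log k).\tag{9}$$

*After τ.* Write $t=\tau e^s$ with s ∈ [0,L], and let a prime denote d/ds. Put

$$g_x=\varphi_x-z,\qquad h_x=f_x-z,\qquad\sigma_x=f_x^2-\alpha_x\ge0 .$$

Since $z'=-z^2$,

$$g'=h-g-(\alpha-z^2),\qquad\alpha-z^2=2zh+h^2-\sigma.\tag{10}$$

Let ≈ and ≲ denote equality and inequality up to an additive O(1/k). By (8),

$$\langle g\rangle\approx\langle h\rangle,\qquad\langle gh\rangle\approx\langle h^2\rangle,\qquad\langle gh^2\rangle\approx\langle h^3\rangle .$$

In particular,

$$\Delta:=\langle g^2\rangle-\langle h^2\rangle\approx\langle(g-h)^2\rangle\ge0 .$$

From (10) we get $\langle g\rangle'\approx-\langle\alpha-z^2\rangle$ and

$$\tfrac12\langle g^2\rangle'\approx-\Delta-\langle h^2(2z+h)\rangle+\langle g\sigma\rangle\lesssim-z\langle g^2\rangle+(1-z)\langle\sigma\rangle.\tag{11}$$

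The last step uses $-\Delta\lesssim-z\Delta$, the bound $2z+h=z+f\ge z$, and $g\le1-z$.

Define the multipliers

$$\mu(s)=\frac{J(s)}{z(s)^2},\qquad C(s)=\frac1{z(s)^2}\int_s^LJ(r)\,dr .$$

They satisfy

$$\mu'=2z\mu+e^s,\qquad C'=2zC-\mu,\qquad\mu(0)=0,\qquad\mu(L)=e^L,\qquad C(L)=0 .$$

On [0,1] we have $z^2\le e^sz^2\le1$, and so $1-z(s)\le J(s)\le s$. Since L < 1, it follows that $\int_0^LJ\le\frac12$. Hence

$$C(0)\le\tfrac12,\qquad2C(1-z)\le\mu.\tag{12}$$

Consider the potential

$$\Phi(s)=(e^s-\mu)\langle g\rangle+C\langle g^2\rangle .$$

Using (10), (11) and (12),

$$\begin{aligned}
\Phi'+e^s\langle\alpha-z^2\rangle
&\approx-2z\mu\langle g\rangle+\mu\langle2zh+h^2-\sigma\rangle+(2zC-\mu)\langle g^2\rangle+C\langle g^2\rangle'\\
&\lesssim-\mu\Delta-\big(\mu-2C(1-z)\big)\langle\sigma\rangle\\
&\lesssim0 .
\end{aligned}$$

At the endpoints, Φ(L) = 0 and

$$\Phi(0)\le\big\langle g+\tfrac12g^2\big\rangle\big|_{s=0}=\tfrac12\big\langle\varphi(\tau)^2-1\big\rangle .$$

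Integrating over s and multiplying by τ gives

$$\int_\tau^1\langle\alpha\rangle\,dt\le\tau J(L)+\frac\tau2\big\langle\varphi(\tau)^2-1\big\rangle+O(1/k).\tag{13}$$

Add (9) and (13), and recall that $\tau J(L)=\rho^*$. ∎

**Proof of Theorem 2.** Combine (2) with Lemmas 7 and 8, and let n → ∞. This gives

$$c\,\big(1-O(k^{-1/2})\big)\le e^{1/k^2}\big(\rho^*+O(k^{-1}\log k)\big).$$

Letting k → ∞ yields $c\le\rho^*$. ∎
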